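# The radical of a vertex operator algebra via skew-symmetry

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V=\bigoplus_{n\in\mathbb Z}V_n$ be a vertex operator algebra over $\mathbb C$ with vacuum $\mathbf 1$ and conformal vector $\omega$. Write $Y(a,z)=\sum_n a_nz^{-n-1}$ and $L(n)=\omega_{n+1}$. If $v=\sum_k v^k$ with $v^k\in V_k$, the *zero mode* of $v$ is the operator $o(v)=\sum_k v^k_{k-1}$. The *radical* of $V$ and its weight one part are
$$J(V)=\{v\in V\mid o(v)=0\},\qquad J_1(V)=J(V)\cap V_1 .$$

Dong, Li, Mason and Montague [DLMM] determined $J(V)$ when $V$ is of *CFT type*, that is, when $V_n=0$ for $n<0$ and $V_0=\mathbb C\mathbf 1$. We give a short proof of their theorem, which also shows that this hypothesis can be dropped.

**Theorem 1.** *Every vertex operator algebra $V$ satisfies*
$$J(V)=J_1(V)+(L(0)+L(-1))V.$$

The proof in [DLMM] takes two results from the $sl_2$-theory of [DLM]: the injectivity of $L(-1)$ on $V_n$ for $n\neq0$, and the decomposition $V_n=(\ker L(1)\cap V_n)\oplus L(-1)V_{n-1}$ for $n\ne1$. It then proves a non-vanishing theorem for the mode $v_{\operatorname{wt}v}$, separates quasi-primary components of different weights by a Vandermonde argument, and ends with an induction. Dong and Mason [DM] extended the theorem to modules along the same lines. We know of no other proof.

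Here everything before the induction is replaced by one congruence (Theorem 2.1). It says that, modulo $L(-1)V$, the top component of $v$ can be read off from the value of $o(v)$ on a single vector. The closing steps, evaluating on $\mathbf 1$ and subtracting elements of $(L(0)+L(-1))V$, come from [DLMM], where the vectors $v_n\omega$ also appear in the proof of the non-vanishing theorem. The use of skew-symmetry modulo $L(-1)V$ goes back to Borcherds' construction of the Lie algebra $V/L(-1)V$ [B].

The same method gives the two companion theorems of [DLMM].

**Theorem 2.** *Let $V$ be of CFT type and let $0\neq v\in V_k$ with $k\geq1$. There is an integer $t$ with $0\le t\le k$ such that $v_n=0$ exactly when $0\le n<t$.*

For $d\ge1$ put
$$V^d=\Big\{v\in\bigoplus_{k\ge1}V_k\ \Big|\ v_0=\dots=v_{d-1}=0\Big\}.$$
The $n$th modes of vectors of different weights shift the grading by different amounts, so $V^d$ is a graded subspace. It is therefore spanned by the homogeneous vectors with $t\geq d$, in agreement with the definition in [DLMM].

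**Theorem 3.** *For $V$ of CFT type and $d\geq 1$,*
$$V^d=L(-1)^{d-1}J_1(V)+L(-1)^dV.$$

Besides the grading by $L(0)$, which $L(-1)$ raises by one, the proofs use only the creation, translation and skew-symmetry identities (see [FHL] or [LL]). For $a,b\in V$ and $n\in\mathbb Z$ these are
$$Y(a,z)\mathbf 1=e^{zL(-1)}a,\tag{1.1}$$
$$[L(-1),a_n]=(L(-1)a)_n=-na_{n-1},\tag{1.2}$$
$$a_nb=\sum_{j\ge0}\frac{(-1)^{n+j+1}}{j!}\,L(-1)^j\,b_{n+j}a.\tag{1.3}$$
Theorem 1 is proved in Section 2 and the first half of Section 4. It does not depend on Section 3.

## 2. Congruences modulo $L(-1)V$

Write $a\equiv b$ when $a-b\in L(-1)V$. The goal of this section is the following formula, valid in any vertex operator algebra.

**Theorem 2.1.** *Let $N\ge2$ and $v=v^1+\dots+v^N$ with $v^k\in V_k$. Then*
$$o(v)\,L(-1)^{N-2}\omega\equiv N!\,v^N .$$

We first reduce (1.2) and (1.3) modulo $L(-1)V$.

**Lemma 2.2.** *For $a,b\in V$ and $n\in\mathbb Z$:*

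(i) $a_nL(-1)b\equiv n\,a_{n-1}b$;

(ii) $a_0\omega\equiv0$ *and* $a_1\omega\equiv L(0)a$.

*Proof.* By (1.2), $a_nL(-1)b=L(-1)a_nb+na_{n-1}b$. By (1.3), $a_n\omega\equiv(-1)^{n+1}L(n-1)a$. ∎

To prove Theorem 2.1, apply (i) $N-2$ times:
$$v^k_{k-1}L(-1)^{N-2}\omega\ \equiv\ \Big(\prod_{i=1}^{N-2}(k-i)\Big)\,v^k_{k-N+1}\,\omega .$$
If $1\le k\le N-2$, the product is zero. If $k=N-1$, the right side is a multiple of $v^{N-1}_0\omega\equiv0$. If $k=N$, it is $(N-1)!\,v^N_1\omega\equiv N!\,v^N$. Summing over $k$ gives the theorem. ∎

## 3. The vanishing modes of a vertex operator

This section contains the proofs of Theorems 2 and 3. Part (ii) of the next lemma is known [DLM, Corollary 2.4], and we include a direct proof.

**Lemma 3.1.** *Let $a\in V_k$ with $k\geq1$.*

(i) *If $a_1=0$, then $a\in L(-1)V_{k-1}$.*

(ii) *If $L(-1)a=0$, then $a=0$.*

(iii) *If $a_0=0$ and $k\ge2$, then $a\in L(-1)V_{k-1}$.*

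*Proof.* Part (i) holds because $a_1\omega\equiv ka$.

In (ii), equation (1.2) gives $a_n=0$ for all $n\ge0$. Hence $ka=\omega_1a=0$ by (1.3).

In (iii), write out the terms $j=0,1$ of (1.3). For some $u\in V_{k-1}$ we get
$$0=a_0\omega=-L(-1)a+L(-1)L(0)a+L(-1)^2u=L(-1)\big((k-1)a+L(-1)u\big).$$
So $(k-1)a=-L(-1)u$ by (ii). ∎

Now let $V$ be of CFT type, so that $L(-1)V_0=0$. We begin with Theorem 3. Since $V^1$ is graded, Lemma 3.1(iii) and (1.2) give
$$V^1=J_1(V)+L(-1)V.$$
Let $d\ge1$. By Lemma 3.1(i), every element of $V^{d+1}$ has the form $L(-1)u$ with $u\in\bigoplus_{k\ge1}V_k$. For any $u$ in this direct sum, (1.2) shows that $L(-1)u\in V^{d+1}$ if and only if $u\in V^d$. Thus
$$V^{d+1}=L(-1)V^d,\tag{3.1}$$
and Theorem 3 follows by induction on $d$. ∎

For Theorem 2, let $0\ne v\in V_k$ with $k\geq 1$. If $n<0$, then $v_n\mathbf 1\neq0$ by (1.1) and Lemma 3.1(ii). If $n\ge1$ and $v_n=0$, then $v_{n-1}=0$ by (1.2). So the indices $n$ with $v_n=0$ form an initial segment of $\{0,1,2,\dots\}$. By (3.1), the space $V^{k+1}=L(-1)^kV^1$ lies in weights greater than $k$, so it does not contain $v$. Hence the segment does not contain $k$. ∎

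## 4. Theorem 1

Let $V$ again be arbitrary, and put $R=(L(0)+L(-1))V$. One inclusion is standard.

**Lemma 4.1.** $R\subset J(V)$.

*Proof.* For $a\in V_k$, (1.2) gives $o(L(-1)a)=(L(-1)a)_k=-ka_{k-1}=-o(L(0)a)$. ∎

It remains to show that every coset of $R$ in $J(V)$ meets $V_1$. If $a\in V_k$ with $k<0$, then $a$ equals $-L(-1)a/k\in V_{k+1}$ modulo $R$. So the coset has a representative with no components of negative weight. (For $V$ of CFT type this step is vacuous.) Choose such a representative
$$v=v^0+v^1+\dots+v^N,\qquad v^k\in V_k,$$
with $N\ge1$ as small as possible. By (1.1), $v^0=o(v)\mathbf 1=0$.

Suppose $N\geq2$. Since $o(v)=0$, Theorem 2.1 gives $v^N=L(-1)u$ for some $u\in V_{N-1}$. Then $v-(L(0)+L(-1))u$ is a representative in $V_1\oplus\dots\oplus V_{N-1}$, contrary to the choice of $N$. Hence $N=1$ and $v\in J_1(V)$. This proves Theorem 1. ∎

We close with two remarks. First, the summand $J_1(V)$ is needed in general, since it is all of $V_1$ for a Heisenberg vertex operator algebra [DLMM]. It vanishes when $V$ is rational of CFT type [H, Lemma 5.1], and its role in the classification of conformal vectors is described in [Mo].

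Second, the description of the radical of a module in [DM, Theorem 3.1] can also be obtained without $sl_2$-theory. For a weak $V$-module $M$, let $J_M(V)$ be the space of $v\in V$ with $o(v)=0$ on $M$. Call $M$ *faithful* if $a\mapsto Y_M(a,z)$ is injective. Every non-zero module is faithful when $V$ is simple, as is assumed in [DM].

**Proposition 4.2.** *If $V$ is of CFT type and $M$ is a faithful weak $V$-module, then*
$$J_M(V)=\big(J_M(V)\cap(\mathbb C\mathbf 1\oplus J_1(V))\big)+R.$$

*Proof.* Equation (1.2) and the commutator formula $[a_0,Y_M(b,z)]=Y_M(a_0b,z)$ hold on any weak module. In particular $R\subset J_M(V)$, as in Lemma 4.1. In a given coset of $R$ in $J_M(V)$, choose $v=v^0+\dots+v^N$ with $N\ge1$ minimal.

Apply $(\operatorname{ad}L(-1))^{N-1}$ to the equation $o(v)=0$ on $M$. By (1.2), this kills $v^k_{k-1}$ for $1\le k<N$ and sends $v^N_{N-1}$ to $\pm(N-1)!\,v^N_0$. Since $o(v^0)$ is a scalar, $v^N_0$ acts on $M$ as a scalar. The commutator formula and faithfulness now give $v^N_0=0$ on $V$.

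If $N\ge2$, then $v^N\in L(-1)V_{N-1}$ by Lemma 3.1(iii), which contradicts minimality as before. So $N=1$ and $v^1\in J_1(V)$. ∎
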